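# Bistable nonlinear localised modes in photonic crystal waveguides made of thin rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a row of thin Kerr rods in a two-dimensional (2D) photonic crystal is bistable. We treat the time-dependent wave equation itself, for any host crystal, any band gap and any position of the row. A mode confined to one rod coexists with a broad mode of exactly the same photon number. For rods of fixed permittivity, their energies cross when the narrow mode lies at 4/5 of the upper gap edge. Both modes are spectrally stable if four-wave mixing with the lower bands is off resonance, and we construct an all-dielectric crystal in which it is. Otherwise only an oscillatory instability is possible, and its growth rate vanishes with the rod radius.

## I. Introduction

Nonlinearity can trap energy in a perfectly periodic medium [1]. If the sites of the medium interact over long distances, a narrow and a broad trapped state may carry the same power. This *bistability* was found in the discrete nonlinear Schrödinger equation [2], where it allows switching between the two states [3].

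Photonic crystals are a natural place to look for it, because defects interact through slowly decaying evanescent fields. Extending a model of McGurn [4], Mingaleev, Kivshar and Sammut [5] reduced a row of Kerr rods to an approximate lattice equation with long-range coupling. In one of three geometries, their numerical solutions gave a non-monotonic dependence of $Q=\sum_n|E_n|^2$ on frequency. They inferred bistability by analogy with Ref. [3]. Later work added an envelope dynamics and applied the slope criterion to $Q$ [6].

Rigorous results have since been obtained on the existence of gap solitons [7], on long-range lattices [8], and on lattice reductions for high-contrast resonators [9]. As far as we know, none of them establishes bistability for the wave equation. A slope criterion alone cannot do so, since gap modes may have oscillatory instabilities caused by the bands below them [10].

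In this paper we show that bistability occurs in *every* waveguide geometry once the rods are thin enough. We find the two modes and their energies (Result 1), determine their linear stability (Result 2), and bound the switching energy in a lowest gap (Result 3). No coupling is truncated and no envelope approximation is made.

Several tools are borrowed. They are the dual variational method [11], the relation between least action and prescribed power [12], the convexity criterion for stability [13], binding by weak line defects [14], and the logarithmic scaling of 2D point scatterers [15].

## II. Model

We set the speed of light and the lattice constant to one. The host has a bounded periodic permittivity $\epsilon_{pc}\ge1$. We also allow a bounded periodic plasma term $p\ge0$, which is zero in a dielectric.

The defect rods $B_m$ have radius $r$ and centres $\mathbf x_0+m\mathbf s$, where $\mathbf s\neq0$ is any lattice vector. Let $\theta$ be the indicator of their union, and put $\epsilon=\epsilon_{pc}+\epsilon_d\theta$ and $T=-\nabla^2+p$. The complex TM field obeys

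$$\partial_t^2D+TE=0,\qquad D=(\epsilon+\theta|E|^2)E.\tag{1}$$

For $p=0$ this is the model of Ref. [5] before reduction to a lattice.

Write $\partial_tA=-E$, $\partial_tD=TA$ and $\langle u,v\rangle=\int\bar uv$. Equation (1) conserves the energy and the photon number,

$$\mathcal H=\tfrac12\langle A,TA\rangle+\int\left(\tfrac12\epsilon|E|^2+\tfrac34\theta|E|^4\right),\qquad N=\operatorname{Im}\langle A,D\rangle.\tag{2}$$

A localised mode is a solution $E=\phi e^{-i\omega t}$ with $0\ne\phi\in H^2(\mathbb R^2)$, so that

$$T\phi=\omega^2(\epsilon+\theta|\phi|^2)\phi.\tag{3}$$

For such a mode,

$$N=\frac1\omega\int(\epsilon+\theta|\phi|^2)|\phi|^2=\frac{\langle\phi,T\phi\rangle}{\omega^3},\qquad \mathcal H=\omega N+\frac14\int\theta|\phi|^4.\tag{4}$$

The last term is the action. We call a mode *fundamental* if it has the least action at its frequency.

Let $\Sigma$ be the set of linear frequencies of the host, and $(\omega_-,\omega_+)$ a gap of $\Sigma$. It may be a finite gap, or the *lowest gap* $(0,\omega_+)$ that opens when $p\not\equiv0$. We consider $r\to0$, with

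$$L=\ln\frac1r,\qquad \ell=\frac{r^2L}2,\qquad \sigma=\frac{\pi r^2}{\ell^2},\qquad 0<\epsilon_d\ell\to b<\omega_+^{-2}.\tag{5}$$

A fixed $\epsilon_d$ gives $b=0$. In general, Eq. (5) says that the single-rod resonance $b^{-1/2}$ lies above the gap. Thus $g(\omega)=\omega^{-2}-b$ is positive for $\omega\le\omega_+$.

The operator $H=\epsilon^{-1}T$ is self-adjoint for the product $(u,v)=\int\epsilon\bar uv$, whose norm we denote by $\|u\|$. We also use $\|u\|_T^2=\langle u,Tu\rangle$, $\|u\|_*^2=\|u\|^2+\|u\|_T^2$, and the ordinary $L^2$ norm $\|u\|_2$. Constants $C$ do not depend on $r$ unless stated otherwise.

## III. Effective discrete equations

Let $K_{pc}(\omega)=\omega^2(T-\omega^2\epsilon_{pc})^{-1}$, and let $\mathsf J_{n-m}(\omega)$ be its block from rod $m$ to rod $n$. Equation (3) is equivalent to

$$\phi_n=\sum_m\mathsf J_{n-m}(\omega)(\epsilon_d+|\phi_m|^2)\phi_m,\tag{6}$$

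where $\phi_n$ is the whole field profile in $B_n$. Replacing profiles by numbers gives the equation of Ref. [5]. We keep Eq. (6) exact and sum its linear part. With the nonlinear polarisation $P=\theta|\phi|^2\phi$, it becomes

$$\phi=K(\omega)P,\qquad K(\omega)=\omega^2(T-\omega^2\epsilon)^{-1}.$$

Differentiation gives $K'=2\omega^{-3}KTK\ge0$, and likewise for $K_{pc}$.

**Thin rods.** Let $[u]_q$ be the $L^q$ norm on the rods with the measure $d^2x/\pi r^2$. Define also

$$[u]_X^2=\sum_m\sup_{B_m}|u|^2,\qquad [u]_Y^2=\sum_m[u1_{B_m}]_{4/3}^2.$$

Then $[u]_Y\le[u]_{4/3}$, $[u]_Y\le[u]_2$, and $[u]_q\le[u]_X$ for $q\ge2$. Let $\Pi$ replace a function by its mean over each rod, so that $[\Pi u]_X\le[u]_Y$. The operator $G_0=(1-\nabla^2)^{-1}$ satisfies

$$[G_0u]_X\le C\|u\|_2,\qquad \|G_0\theta S\|_2\le Cr^2[S]_Y,\qquad [G_0\theta S-\ell\Pi S]_X\le Cr^2[S]_Y.\tag{7}$$

The first bound is the embedding $H^2\subset L^\infty$ on unit discs, and the second is its dual. For the third, the kernel within a rod is $(2\pi)^{-1}[L+\ln(r/|\mathbf x-\mathbf y|)+O(1)]$. Its first term gives $\ell\Pi$, and Hölder's inequality bounds the others. Between different rods the kernel is bounded and decays exponentially.

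Suppose that $(T-\nu^2\epsilon_{pc})u=\nu^2\theta S$, with $\nu$ complex and bounded. Then $u=G_0(\nu^2\theta S+Vu)$ with $V=1-p+\nu^2\epsilon_{pc}$, so

$$[u-\nu^2\ell\Pi S]_X\le C\left(r^2[S]_Y+\|u\|_2\right).\tag{8}$$

If $\nu$ stays a fixed distance from $\pm\Sigma$, then also $\|u\|_2\le Cr^2[S]_Y$. This follows from $u=\nu^2[1+(T-\nu^2\epsilon_{pc})^{-1}V]G_0\theta S$.

Inside the gap we therefore have $K_{pc}=\omega^2\ell\,[\Pi+O(1/L)]$ as a map from $Y$ to $X$. Since $K=(1-\epsilon_dK_{pc})^{-1}K_{pc}$ on the rods,

$$\Big[K(\omega)P-\frac{\ell}{g(\omega)}\Pi P\Big]_X\le o(\ell)\,[P]_Y,\tag{9}$$

uniformly on compact subsets of the gap.

Let $\Gamma$ be the spectral projector of $H$ onto the frequencies in $[0,\omega_-]$. It is zero in a lowest gap. We shall need

$$[u]_2\le C\sqrt L\,\|u\|_*,\qquad [\Gamma u]_X\le C\|u\|.\tag{10}$$

The first bound follows from $\|\theta G_0\theta\|_{L^2\to L^2}\le C\ell$. For the second, any $u$ in the range of $\Gamma$ satisfies $u=G_0[\epsilon_d\theta Hu+\epsilon_{pc}Hu+(1-p)u]$. The best constant $M$ is finite for each $r$, and Eq. (7) gives $M\le(b\omega_-^2+o(1))M+C$. Hence $M$ is bounded.

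**The guided band.** In this step $r$ is fixed and constants may depend on it. Consider the upper edge $\omega_*$ of a gap, either of the host or of the waveguide. Suppose it carries a Bloch wave $\psi$ extended in $k$ directions, with $k=2$ for the host and $k=1$ for the waveguide. We write $H$ and $K$ for the operators of the structure in question.

Put $\omega^2=\omega_*^2-\kappa^2$ and $u=\chi\psi$, where $\chi$ is a real smooth cutoff of width $1/\kappa$ in those $k$ directions. Then

$$(u,(H-\omega_*^2)u)=\int|\nabla\chi|^2|\psi|^2.$$

This quantity, $\|(H-\omega_*^2)u\|^2$ and $\kappa^2\|u\|^2$ are all $O(\kappa^{2-k})$. Split $u=u_++u_-$ into its spectral parts above and below the gap. It follows that $\|u_-\|^2$ and $(u_+,(H-\omega^2)u_+)$ are $O(\kappa^{2-k})$ too.

By unique continuation, $\psi$ does not vanish identically on the rods. For $P=\theta u$, both $\|P\|_2^2$ and $|\langle P,u_+\rangle|$ are therefore of exact order $1/\kappa$. The Cauchy–Schwarz inequality in the upper spectral subspace gives

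$$\langle P,KP\rangle\ge\frac{\omega^2|\langle P,u_+\rangle|^2}{(u_+,(H-\omega^2)u_+)}-C\|P\|_2^2\ge\frac{\kappa^{k-4}}C.\tag{11}$$

With $k=2$, the top of the spectrum of $\epsilon_d\theta K_{pc}\theta$ diverges as $\omega\uparrow\omega_+$. It is non-decreasing in $\omega$, and at any fixed $\omega$ it tends to $b\omega^2<1$ as $r\to0$. So for small $r$ it first reaches 1 at some $\omega_A<\omega_+$, and $\omega_A\to\omega_+$.

Thus $(\omega_-,\omega_A)$ is a gap of the waveguide. The Floquet fibres of $\theta K_{pc}\theta$ along the row are compact and norm-continuous. The top of its spectrum is therefore an eigenvalue of one fibre, and $\omega_A$ carries a guided Bloch wave. Equation (11) then also applies with $k=1$.

**Fundamental modes.** For $\omega\in(\omega_-,\omega_A)$ and $P$ supported on the rods, define

$$\Lambda(\omega)=\sup_P\frac{\langle P,K(\omega)P\rangle}{\pi r^2[P]_{4/3}^2},\qquad d(\omega)=\frac{\pi r^2}{4\Lambda(\omega)^2}.\tag{12}$$

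The function $\Lambda$ is locally Lipschitz and non-decreasing. By Eq. (9) it is positive at all the frequencies we use. Every mode has $\langle P,KP\rangle=\int\theta|\phi|^4$, so its action is at least $d(\omega)$.

This value is attained. Ekeland's principle gives a maximising sequence with $[P_j]_{4/3}=\Lambda^{-3/2}$ and $|P_j|^{-2/3}P_j-KP_j\to0$ in $L^4$ on the rods. The fields $KP_j$ are bounded in $H^1$, so the squares of their $L^4(B_m)$ norms have a bounded sum over $m$. The sum of the fourth powers stays away from zero, so the norm on some rod does too.

Translate that rod to $B_0$. By local compactness, a subsequence converges weakly to a nonzero solution $\phi$ of Eq. (3). Its action is at most $d$ by lower semicontinuity. Hence fundamental modes exist and have action $d$.

The supremum in Eq. (12) with $K$ replaced by $\Pi$ equals 1. The test function in Eq. (11) has $[P]_{4/3}^2=O(\kappa^{-3/2})$. Equations (9) and (11) therefore give

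$$\frac{d(\omega)}\sigma\to\frac{g(\omega)^2}4\quad(r\to0),\qquad\quad d(\omega)\le C_r(\omega_A-\omega)^{3/2}\quad(\omega\uparrow\omega_A).\tag{13}$$

The first law describes a single rod and stays positive up to the edge $\omega_+$. The second is produced by the long-range coupling and forces $d$ to zero with zero slope. Their mismatch is the source of bistability.

## IV. Coexistence of two modes

**Result 1.** *Fix any $\omega_0\in(\omega_-,\omega_+)$ and put $N=\sigma g(\omega_0)/\omega_0^3$. For all small $r$, the function $f(\omega)=d(\omega)+N\omega$ has two local minima $\omega_{\rm nar}<\omega_{\rm br}$. Every fundamental mode at either frequency has photon number exactly $N$. As $r\to0$:*

*(a) $\omega_{\rm nar}\to\omega_0$ and $\mathcal H/N\to(5\omega_0-b\omega_0^3)/4$. The fraction of the photons held by one rod tends to 1.*

*(b) $\omega_{\rm br}\to\omega_+$ and $\mathcal H/N\to\omega_+$. The fraction of the photons in any disc of fixed radius tends to 0.*

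By Eq. (13), $f/\sigma$ tends locally uniformly to

$$f_0(\omega)=\frac{g(\omega)^2}4+\frac{g(\omega_0)}{\omega_0^3}\,\omega.$$

Since $g(\omega)/\omega^3$ decreases, $f_0$ is strictly convex with its minimum at $\omega_0$. This gives $\omega_{\rm nar}\to\omega_0$.

Because $g(\omega_+)>0$, we can fix $\omega_1\in(\omega_0,\omega_+)$ such that $f_0>N\omega_+/\sigma$ on $[\omega_1,\omega_+]$. For any fixed $\omega_2<\omega_+$ and small $r$, we then have $f>N\omega_A$ on $[\omega_1,\omega_2]$. The second law in Eq. (13) gives $f\to N\omega_A$ as $\omega\uparrow\omega_A$, with $f<N\omega_A$ just below $\omega_A$.

The minimum of $f$ on $[\omega_1,\omega_A]$ is therefore attained at an interior point $\omega_{\rm br}$, which tends to $\omega_+$. Moreover $d(\omega_{\rm br})<N(\omega_A-\omega_{\rm br})=o(\sigma)$.

To find the photon number, consider the smooth functional

$$\Psi(E,\omega')=\frac34\int\theta|E|^4-\frac12\langle P,K(\omega')P\rangle+N\omega',\qquad P=\theta|E|^2E.\tag{14}$$

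Let $\phi$ be fundamental at a local minimum $\omega$ of $f$. For $(E,\omega')$ near $(\phi,\omega)$, Eq. (12) gives

$$\max_{a>0}\Psi(aE,\omega')\ge f(\omega')\ge f(\omega)=\Psi(\phi,\omega),\tag{15}$$

with equality throughout at $(\phi,\omega)$. Differentiating in $\omega'$ yields $N=\frac12\langle P,K'P\rangle=\omega^{-3}\langle\phi,T\phi\rangle$, which is the photon number of $\phi$. Its energy is then $f(\omega)$, and both energy limits follow.

For the narrow mode, put $\hat P=P/[P]_{4/3}$, and let $\hat P_m$ be its rod means. Then $\sum|\hat P_m|^{4/3}\le1$, while Eq. (9) gives $\sum|\hat P_m|^2\to1$. So one mean tends to 1 in modulus, and the others tend to zero in square sum. Using Eq. (9) again, we obtain after a translation and a change of phase

$$\big[\sqrt\ell\,\phi-\sqrt{g(\omega_0)}\,1_{B_0}\big]_X\to0.\tag{16}$$

The rod $B_0$ thus contributes $(1+o(1))\,\sigma(b+g)g/\omega_0=(1+o(1))N$ to Eq. (4). This proves (a).

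For the broad mode, $d=o(\sigma)$ implies $[P]_Y=o(\ell^{-3/2})$. Also $\|\phi\|_2^2\le\omega N\le C/(\ell L)$. Apply Eq. (8) with $S=\epsilon_d\phi+P$. Since $b\omega_+^2<1$, the linear term can be absorbed, and $[\phi]_X\le C(\ell[P]_Y+\|\phi\|_2)=o(\ell^{-1/2})$. Then $\ell[P]_Y\le\ell[\phi]_X^3=o([\phi]_X)$, so

$$[\phi]_X^2\le C\|\phi\|_2^2\le\frac C{\ell L}.\tag{17}$$

The rods therefore hold only a fraction $O(1/L)$ of the photons, and $\|\phi\|_2^2$ is of order $N$.

Any lattice translates of $\phi/\|\phi\|_2$ are bounded in $H^1$, and their source terms have $L^1$ norm $O(1/L)$ on each rod. A weak limit is thus a square-integrable solution of the host equation at $\omega_+$. It vanishes, because a Schrödinger operator with a bounded periodic potential has no eigenvalues [16]. Local compactness completes the proof of (b).

Wherever $d$ is differentiable, $-d'$ is the photon number of the fundamental modes. Its mean over $(\omega_2,\omega_{\rm br})$ is asymptotic to $\sigma g(\omega_2)^2/[4(\omega_+-\omega_2)]$. Between the two modes, the photon number therefore rises to an arbitrarily large multiple of $N$.

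Equations (16) and (17) also give $Q_{\rm br}/Q_{\rm nar}=O(1/L)$, although the two photon numbers are equal and the energies are comparable. The sum $Q$ is thus not a substitute for either invariant.

## V. Stability of the modes

Let $\phi$ be either mode of Result 1, and write

$$E=e^{-i\omega t}\left(\phi+ue^{-i\Omega t}+\bar ve^{i\bar\Omega t}\right).$$

Put $w=(w_1,w_2)=(u,v)$ and $\nu_{1,2}=\omega\pm\Omega$. Linearising Eq. (1) gives

$$Tw_j=\nu_j^2\big((\epsilon+W)w\big)_j,\qquad W=\theta\begin{pmatrix}2|\phi|^2&\phi^2\\ \bar\phi^2&2|\phi|^2\end{pmatrix}\ge0.\tag{18}$$

An *unstable eigenvalue* is an $\Omega$ with $\operatorname{Im}\Omega>0$ for which Eq. (18) has a nonzero $H^2$ solution. The mode is *spectrally stable* if there is none. By the symmetry $\Omega\to-\bar\Omega$ we may take $\operatorname{Re}\Omega\ge0$.

**Result 2.** *Let $r$ be small. In a lowest gap, both modes are spectrally stable. In a finite gap:*

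*(i) Every unstable eigenvalue satisfies $\operatorname{dist}(\omega-\Omega,[0,\omega_-])\le C/\sqrt L$. In particular, none is purely imaginary, and $\operatorname{Im}\Omega\le C/\sqrt L$.*

*(ii) Let $\bar\omega=\omega_0$ for the narrow mode and $\bar\omega=\omega_+$ for the broad one. The mode is spectrally stable if*

$$[\,2\bar\omega-\omega_-,\;2\bar\omega\,]\ \text{ contains no point of }\ \Sigma\cup\{b^{-1/2}\}.\tag{19}$$

Condition (19) forbids two photons of the mode from converting into one wave below the gap and one above it.

**Range of the eigenvalues.** Pairing Eq. (18) with $w_j/\nu_j^2$ gives

$$\frac{\|u\|_T^2}{\nu_1^2}+\frac{\|v\|_T^2}{\nu_2^2}=\langle w,(\epsilon+W)w\rangle\ge\|w\|^2.\tag{20}$$

If $\operatorname{Re}\Omega>\omega$, both $\nu_j^{-2}$ have negative imaginary part, which is impossible. If $\operatorname{Re}\Omega\le\omega$ and $\operatorname{Im}\Omega>2\omega$, both have negative real part, which is also impossible. Hence $\Omega$ is bounded and $\operatorname{Re}\nu_j\ge0$.

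**The second variation.** The maximum over $a$ in Eq. (15) is nondegenerate. The Hessian of $\Psi$ at its critical point $(\phi,\omega)$ is therefore non-negative on a hyperplane.

Put $\mathcal K(z)=\operatorname{diag}(K(\omega+z),K(\omega-z))$, $w_0=(\phi,-\bar\phi)$ and $e=Ww_0$. Then $\mathcal K(0)e=w_0$. For the variation $(\phi+u,\omega+\tau)$, twice the Hessian is

$$q(w,\tau)=\langle w,Ww\rangle-\langle Ww,\mathcal K(0)Ww\rangle-2\operatorname{Re}\,\bar\tau\langle e,\mathcal K'(0)Ww\rangle-\tfrac12|\tau|^2\langle e,\mathcal K''(0)e\rangle,$$

evaluated at $w=(u,\bar u)$ and real $\tau$. For general $w$ and complex $\tau$, this formula is the Hermitian extension. So *$q$ cannot be negative definite on a two-dimensional complex space.* We show that an eigenvalue violating (i) would produce such a space.

Let $w$ be an unstable eigenvector and $F=Ww$, so that $\mathcal K(\Omega)F=w$. The function $\langle F,\mathcal K(z)F\rangle$ takes the real value $\langle w,Ww\rangle$ at $z=\Omega$ and at $z=\bar\Omega$. The function $\langle e,\mathcal K(z)F\rangle$ takes the same value at $z=0$ and at $z=\Omega$. In terms of second divided differences, these facts give, for all $\alpha,\tau\in\mathbb C$,

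$$-q(\alpha w,\tau)=|\alpha\Omega|^2\langle F,\mathcal K[0,\bar\Omega,\Omega]F\rangle-2\operatorname{Re}\,\bar\tau\alpha\Omega\langle e,\mathcal K[0,0,\Omega]F\rangle+|\tau|^2\langle e,\mathcal K[0,0,0]e\rangle.$$

The second divided difference of $\nu^2/(\lambda-\nu^2)$ at $\nu=\omega,x,y$ equals

$$\frac{\lambda}{(\lambda-x^2)(\lambda-y^2)}\left[1+\frac{(x+\omega)(y+\omega)}{\lambda-\omega^2}\right].$$

Applying this with $\lambda=H$, we can complete the squares:

$$-q(\alpha w,\tau)=\|\xi\|_T^2+\big(\eta,H(H-\omega^2)^{-1}\eta\big),\tag{21}$$

where

$$\xi_j=\frac{\alpha\Omega w_j}{\nu_j^2}-\frac{\tau w_{0j}}{\omega^2},\qquad \eta_j=(\nu_j+\omega)\xi_j+(\nu_j-\omega)\frac{\tau w_{0j}}{\omega^2}.$$

Only $\Gamma\eta$ can contribute negatively to Eq. (21), and its contribution is at least $-C\|\Gamma\eta\|_T^2$.

**The lower bands.** Put $h=\alpha\Omega w-\tau w_0$ and $\zeta_j=\nu_j^2\xi_j$. Equations (3) and (18) give

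$$T\xi=(\epsilon+W)h,\qquad h=\zeta+\frac{\tau\Omega}{\omega^2}\big((2\omega+\Omega)\phi,\,(2\omega-\Omega)\bar\phi\big).\tag{22}$$

Both modes satisfy $\ell[\phi]_\infty^2\le C$ and $\|\phi\|_*^2\le CN$. By Eq. (10),

$$|\langle y,(\epsilon+W)h\rangle|\le C\|y\|_*\|h\|_*,\qquad \|\Gamma\epsilon^{-1}Wh\|\le CL^{-1/2}\|h\|_*\tag{23}$$

for arbitrary $y$ and $h$. Pairing the first of Eqs. (22) with $\phi^\sharp=(\phi,\bar\phi)$, we find

$$\frac{4\tau\Omega}\omega\int(\epsilon+3\theta|\phi|^2)|\phi|^2=\langle\phi^\sharp,T\xi\rangle-\langle\phi^\sharp,(\epsilon+W)\zeta\rangle.$$

The left side has modulus at least $4|\tau\Omega|N$, so $|\tau\Omega|\sqrt N\le C(\|\xi\|_T+\|\zeta\|_*)$. Above the gap $H\ge\omega^2$, so $\|\zeta\|_*\le C(\|\xi\|_T+\|\Gamma\zeta\|)$. Therefore

$$R:=\|h\|_*+|\tau\Omega|\sqrt N\le C\left(\|\xi\|_T+\|\Gamma\zeta\|\right).\tag{24}$$

Note that $R>0$ unless $\alpha=\tau=0$. In a lowest gap $\Gamma=0$, and Eqs. (21) and (24) make $q$ negative definite on the space of pairs $(\alpha w,\tau)$. This contradiction proves stability in that case.

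In a finite gap, Eq. (22) also gives

$$(H-\nu_j^2)\xi_j=\epsilon^{-1}(Wh)_j+\tau(\nu_j^2-\omega^2)w_{0j}/\omega^2.$$

Since $w_0=\omega^2(H-\omega^2)^{-1}\epsilon^{-1}Ww_0$, Eq. (23) gives $\|\Gamma w_0\|\le C\sqrt{N/L}$. It follows that $\|\Gamma(H-\nu_j^2)\xi_j\|\le CR/\sqrt L$.

Let $\delta=\operatorname{dist}(\nu_2,[0,\omega_-])$. The frequency $\nu_1$ is at least as far from this interval. For $0\le\lambda\le\omega_-^2$ and $\operatorname{Re}\nu_j\ge0$, we have $|\lambda-\nu_j^2|\ge\delta\max(\sqrt\lambda,|\nu_j|)$. Consequently

$$\|\Gamma\xi\|_T+\|\Gamma\zeta\|+\|\Gamma\eta\|_T\le\frac{CR}{\delta\sqrt L}.$$

If $\delta\sqrt L$ exceeds a sufficiently large constant, Eq. (24) gives $R\le C\|\xi\|_T$. Equation (21) then gives $-q\ge\frac12\|\xi\|_T^2\ge R^2/C$. This is the same contradiction, and (i) is proved.

**The upper sideband.** Suppose that Eq. (19) holds, but unstable eigenvalues exist along a sequence $r\to0$. By (i) we may assume that $\Omega$ tends to a real limit in $[\bar\omega-\omega_-,\bar\omega]$. Then $\nu_1$ stays away from $\pm\Sigma$ and from $b^{-1/2}$.

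The imaginary part of Eq. (20) reads

$$\operatorname{Re}\nu_1\,\frac{\|u\|_T^2}{|\nu_1|^4}=\operatorname{Re}\nu_2\,\frac{\|v\|_T^2}{|\nu_2|^4}.$$

Inserting this into the real part, and using $\operatorname{Re}(\nu_1+\nu_2)=2\omega$, gives $\|w\|^2\le2\|u\|_T^2/\omega^2$.

Each $w_j$ solves the host equation with the source $S=(\epsilon_d+W)w$, where $[S]_X\le C[w]_X/\ell$. Since $\nu_1$ is off resonance, $\|u\|_2\le C[w]_X/L$. Pairing its equation with $u$ gives $\|u\|_T^2\le C[w]_X^2/L$. Hence $\|w\|_2=o([w]_X)$, and Eq. (8) becomes

$$\big[\,w-\operatorname{diag}(\nu_1^2,\nu_2^2)\,\Pi(b+\ell W)w\,\big]_X=o([w]_X).\tag{25}$$

By Eqs. (16) and (17), $\ell W$ tends uniformly to zero except on the central rod of the narrow mode. There it tends to $g(\omega_0)\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.

The limiting operator in Eq. (25) is the identity on functions with zero rod means. On the mean of a non-central rod it is $\operatorname{diag}(1-b\nu_j^2)$, which is invertible. On the mean of the central rod it is a $2\times2$ matrix with determinant

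$$x^2\left[(1+2\beta)x^2-4-6\beta\right],\qquad x=\Omega/\omega_0,\quad\beta=1-b\omega_0^2.$$

This does not vanish for $0<x\le1$. The limiting operator is thus invertible on $X$, so $w=0$ on the rods for small $r$. Then $w=0$ everywhere, and (ii) is proved.

**The switching energy.** In a lowest gap the invariants also restrict perturbations of finite size. For $0\ne A\in H^1$, define $\varpi(A)>0$ by

$$\langle A,TA\rangle=\varpi^2\|A\|^2+\varpi^4\int\theta|A|^4.$$

It is continuous in $A$, and on a mode it equals the frequency. Put $E'=i\varpi A$. By convexity,

$$\tfrac12\epsilon|E|^2+\tfrac34\theta|E|^4\ge\operatorname{Re}(\bar E'D)-\tfrac12\epsilon|E'|^2-\tfrac14\theta|E'|^4.$$

Integration gives $\mathcal H\ge\varpi N+\frac14\int\theta|E'|^4$.

If $\varpi<\omega_A$, then $K=K(\varpi)$ is positive and $\langle E',K^{-1}E'\rangle=\int\theta|E'|^4>0$. For $P=\theta|E'|^2E'$, the Cauchy–Schwarz inequality gives $\int\theta|E'|^4\le\langle P,KP\rangle$. By Eq. (12), $\frac14\int\theta|E'|^4\ge d(\varpi)$. We have shown the following.

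**Result 3.** *In a lowest gap, every field with photon number $N$ and $\varpi<\omega_A$ has $\mathcal H\ge d(\varpi)+N\varpi$. Hence a solution that conserves $\mathcal H$ and $N$, with $A(t)$ continuous in $H^1$, can never cross a frequency $\varpi=\omega'<\omega_A$ at which $d(\omega')+N\omega'>\mathcal H$.*

Take $\omega'$ fixed and close to $\omega_+$, so that it separates the two modes. Passing between them at fixed $N$ then requires an energy of at least $\sigma[f_0(\omega_+)-o(1)]$. This exceeds the energy of both modes, and exceeds that of the broad mode by $\sigma[g(\omega_+)^2/4-o(1)]$.

## VI. Examples of nonlinear modes

We first take the square lattice of Ref. [5], whose gap extends from 0.302 to 0.443 in units of $2\pi c/a$. For fixed $\epsilon_d$ we have $b=0$, so $N=\sigma\omega_0^{-5}$. As $r\to0$, the range of coexistence given by Result 1 spans a factor $(0.443/0.302)^5\approx6.8$ in photon number. This holds for all three waveguide geometries of Ref. [5].

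The limiting energies of the two modes are equal when

$$5\omega_0-b\omega_0^3=4\omega_+.$$

For $b=0$ this gives $\omega_0=\frac45\omega_+\approx0.354$, which lies inside the gap. Below this frequency the narrow mode has the lower energy. Part (i) of Result 2 applies to this crystal, but we do not claim that Eq. (19) holds for it.

We next construct a dielectric crystal that does satisfy Eq. (19). In each square cell place two discs of radius $\rho$ at fixed distinct interior points. Put $M=\ln(1/\rho)$, $c_1=1$ and $c_2=7$. Let $\epsilon_{pc}=1+M/(\pi\rho^2c_j^2)$ on disc $j$, and $\epsilon_{pc}=1$ elsewhere. We measure frequencies in units of $\sqrt{2\pi}/M$ and let $\rho$ be small.

Each band lies between the corresponding Neumann and Dirichlet frequencies of the cell. Take test functions equal to 1 on one disc and falling logarithmically to zero at a fixed distance. They bound the first two Dirichlet frequencies by $1+o(1)$ and $7+o(1)$.

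For the Neumann problem, let $u_j$ be the mean of $u$ over disc $j$, and put $I=\int|\nabla u|^2$. The logarithmic singularity of the Neumann Green function and Poincaré's inequality give

$$|u_1-u_2|^2\le\Big(\frac M\pi+C\Big)I,\qquad \int\epsilon_{pc}|u|^2\le(M+C)\sum_j\frac{|u_j|^2}{c_j^2}+CMI.$$

Under the constraint $\sum u_j/c_j^2=0$, the sum on the right equals $|u_1-u_2|^2/50$. The second Neumann frequency is therefore at least $5-o(1)$. The constraints $u_1=u_2=0$ show that the third tends to infinity.

Fix a small $\rho$. The first band then ends below 1.1, the second lies within $(4.9,7.1)$, and the third starts above 15. Condition (19) holds for $b=0$ and every $\bar\omega\in[4.5,\omega_+]$. Thus, for $\omega_0\in[4.5,\omega_+)$, any row of sufficiently thin Kerr rods in this crystal supports *two spectrally stable fundamental modes with the same photon number*.

Finally, any host with $p\not\equiv0$ has a lowest gap. There both modes are spectrally stable for every $\omega_0$, and Result 3 separates them by an explicit energy barrier.

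## VII. Conclusions

We have proved that the bistability inferred in Ref. [5] from a lattice approximation is a property of the full wave equation, and that for thin rods it needs no special geometry. The modes are organised by the photon number, and the crossing of their energies follows a law that depends on the host only through its upper gap edge. In a finite gap, the only possible linear instability is a weak four-wave-mixing resonance, which the choice of host can remove.

The results have three limitations. They are asymptotic in $1/\ln(1/r)$ and give no explicit threshold radius, so they do not decide the case $r=0.1a$ of Ref. [5]. In finite gaps the stability is spectral, and nonlinear stability remains open. Third-harmonic generation is neglected, as in Ref. [5].
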